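\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\SN}{\mu_\alpha^{\mathrm{SN}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}

\title{Necessary and sufficient conditions for the limiting spectrum\\ of self-normalized random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

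\begin{document}
\maketitle

\begin{abstract}
Let $Y_n$ be an $n\times n$ matrix with i.i.d.\ entries whose rows have been rescaled to unit Euclidean length. Heiny and Louvaris proved that its empirical eigenvalue distribution converges in probability to a law $\SN$ under three hypotheses: a regularly varying radial tail of index $\alpha\in(0,2)$, a limiting angular tail distribution, and a bounded density. We prove that, among all nondegenerate entry laws, the first hypothesis alone is necessary and sufficient. The convergence is then almost sure, and a fixed small deviation has probability $e^{-\Theta(n)}$.

We also classify the possible limits. If the entries have a finite moment of some positive order, the eigenvalue distribution converges if and only if the radial tail is regularly varying with index in $(0,2)$ or the entries are in the normal domain of attraction. The proof recovers the tail index from the edge of the spectrum, through the expansion
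$\SN\{|w|\le r\}=r^2+(\frac{2-\alpha}{\alpha})^2(1-r^2)^3+o((1-r^2)^3)$.
\end{abstract}

\section{Introduction}

The eigenvalues of a large matrix with i.i.d.\ entries of finite variance obey the circular law \cite{TV}, while regularly varying tails of index $\alpha\in(0,2)$ lead to the laws of Bordenave, Caputo and Chafa\"i \cite{BCC}. In both cases the matrix is divided by a constant adapted to the entry law. Dividing each row by its own Euclidean norm requires no such choice. The resulting matrix $Y_n$ makes sense for every entry law, and its eigenvalue measures are always tight. One may therefore ask for exactly which laws the spectrum converges, and which limits occur.

For scalar self-normalized sums, this question was answered by Gin\'e, G\"otze and Mason \cite{GGM} for Gaussian limits and by Chistyakov and G\"otze \cite{CG} in general: nontrivial limits arise only from stable domains of attraction. The purpose of this paper is to prove a matrix counterpart.

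The closest earlier work is that of Heiny and Louvaris \cite{HL}. They constructed the laws $\SN$ from a normalized Poisson weighted infinite tree. They proved convergence in probability to $\SN$ under radial regular variation, convergence of the angular tail distribution, and a bounded density. The $\ell^1$-normalized model was treated in \cite{BCCP}, also with a bounded density, and the characteristic polynomial of $Y_n$ outside the unit disk is studied in \cite{FHH}. Limit laws for discrete sparse matrices were obtained by Sah, Sahasrabudhe and Sawhney \cite{SSS} for Bernoulli entries and by He and Huang \cite{HH} for regular digraphs. These works give sufficient conditions for convergence in their respective models.

Our main result is that radial regular variation is both sufficient and necessary. Necessity is an inverse problem, since eigenvalues carry much less information than the shifted singular values, and we must work with entry laws about which almost nothing is known in advance. The proof has three parts.

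First, we bound the small singular values of $Y_n-z$ without a density. We consider all shifts $z$ in a disk at once. Approximate null vectors at different shifts span a space of large dimension, which places many linear constraints on a single row. The bookkeeping by volumes is in the spirit of \cite{SSS}, and the final counting step is Odlyzko's classical argument.

Second, we expand the cavity equations of \cite{HL} near the unit circle, for arbitrary row weights. The first two orders are universal. The third determines the limit of $\Ee\sum_j|Y_{1j}|^4$.

Third, we deduce regular variation. The fact that this fourth moment detects regular variation is due to Fuchs, Joffe and Teugels \cite{FJT}. At first we control it only along special sequences of dimensions, which are a version of P\'olya peaks. A continuation argument then reaches all dimensions.

\subsection{Notation}

We list singular values in \emph{increasing} order, $\sigma_1(M)\le\sigma_2(M)\le\cdots$, and write $\|M\|_{S_1}$ for their sum. The empirical eigenvalue measure is $\mu_M$, the bounded Lipschitz distance is $d_{\mathrm{BL}}$, and $B_R=\{|z|\le R\}$. Integrals over planar sets are with respect to area, denoted $|\cdot|$, and $\overline f(r)$ is the mean of $f$ over $\{|z|=r\}$. A sequence of events is \emph{overwhelming} if its complement has probability at most $e^{-cn}$ for some $c>0$ and all large $n$. For $t\ge0$ put
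\[
 \Phi_t^M(z)=\frac1{2n}\log\det\bigl((M-z)^*(M-z)+t^2\bigr).
\]
Thus $\Phi_0^M$ is the potential $U_{\mu_M}$, where $U_\mu(z)=\int\log|z-w|\,\mu(dw)$. If the rows of $M$ have norm at most one, the inequalities of Weyl and Hadamard give $\int|w|^2\,d\mu_M\le1$ and
\begin{equation}\label{eq:basic}
 \Phi_0^M\le\Phi_t^M\le\tfrac12\log\bigl((1+|z|)^2+t^2\bigr),\qquad
 \|\Phi_0^M\|_{L^2(B_R)}\le C_R,\qquad
 \overline{\Phi_0^M}(r)\ge\log r.
\end{equation}
By Mirsky's inequality,
\begin{equation}\label{eq:lip}
 |\Phi_t^M(z)-\Phi_t^{M'}(z')|\le\frac1{2t}\Bigl(\frac1n\|M-M'\|_{S_1}+|z-z'|\Bigr).
\end{equation}

\section{The model and main results}

Let $X$ be a real or complex random variable that is not almost surely constant, and let $(X_{ij})$ be independent copies. Put
\[
 \mathbf X_i=(X_{i1},\dots,X_{in}),\qquad D_i=\|\mathbf X_i\|_2,\qquad Y_n=(X_{ij}/D_i)_{i,j\le n}.
\]
As in \cite{HL}, a row with $D_i=0$ is replaced by a uniformly chosen coordinate vector.

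For $0<\alpha<2$, write $X\in\cA_\alpha$ if $\Pp(|X|>x)$ is regularly varying with index $-\alpha$, and in this case put $\mu_X=\SN$. Write $X\in\cA_2$ if $\ell_2(x)=\Ee[|X|^2;|X|\le x]$ is slowly varying. In this case let $\mu_X$ be the uniform law on $B_\varsigma$, where $\varsigma^2=\Var X/\Ee|X|^2$ if $\Ee|X|^2<\infty$ and $\varsigma=1$ otherwise.

\begin{theorem}[Convergence and its converse]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $X\in\cA_\alpha$ with $0<\alpha\le2$. For every $\eps>0$ there is $c>0$ such that, for all large $n$,
\[
 \Pp\bigl(d_{\mathrm{BL}}(\mu_{Y_n},\mu_X)>\eps\bigr)\le e^{-cn}.
\]
In particular $\mu_{Y_n}\Rightarrow\mu_X$ almost surely. If $\alpha<2$ and $\eps$ is small, this probability is also at least $e^{-Cn}$.
\item Let $X$ be arbitrary, and suppose that $\Ee\mu_{Y_n}\Rightarrow\mu$ for some $\mu$. Then either $X\in\cA_\alpha$ for some $\alpha\in(0,2]$, or both $\Pp(|X|>x)=x^{-o(1)}$ and $\mu(\{0\})>0$.
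\end{enumerate}
\end{theorem}

\begin{theorem}[The edge determines the index]\label{thm:edge}
For $0<\alpha<2$, as $r\uparrow1$,
\[
 \SN(B_r)=r^2+\Bigl(\frac{2-\alpha}{\alpha}\Bigr)^2(1-r^2)^3+o\bigl((1-r^2)^3\bigr).
\]
\end{theorem}

Hence the laws $\SN$ differ from one another and from every uniform law on a disk. They have no atoms by \cite[Theorem~2.2]{HL}. The two theorems therefore give the following.

\begin{corollary}\label{cor}
Convergence below may be understood almost surely, in probability, or in the mean.
\begin{enumerate}
\item For every $X$ and every $\alpha\in(0,2)$, we have $\mu_{Y_n}\Rightarrow\SN$ if and only if $X\in\cA_\alpha$.
\item If $\Ee|X|^\delta<\infty$ for some $\delta>0$, then $\mu_{Y_n}$ converges if and only if $X\in\cA_\alpha$ for some $\alpha\in(0,2]$.
\end{enumerate}
\end{corollary}

For example, there is no limit for the St.~Petersburg law. Nor is there one for the law on $[1,\infty)$ with tail $x^{-\alpha}(1+\frac\alpha4\sin\log x)$, $0<\alpha<2$, although it has a bounded density and a tail comparable to $x^{-\alpha}$.

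\begin{remark}
The classification remains incomplete at index zero. For real entries with a slowly varying tail the limit is $\delta_0$ \cite[Theorem~2.6]{HL}. We expect slow variation to be necessary in the second alternative of Theorem~\ref{thm:main}(ii), but we do not prove this. Also, our bounds on small singular values are integrated over $z$. We do not claim logarithmic uniform integrability at every fixed $z$ without a density.
\end{remark}

We use \cite[Theorems~2.1 and~2.4]{HL} only for two reference laws, the symmetric Pareto law of index $\alpha$ and the centered Gaussian law. For these, the singular value measure of $Y_n-z$ converges in probability, for each $z$, to a law $\nu_z$. Moreover, $\int\log s\,\nu_z(ds)$ equals almost everywhere the potential of $\SN$ or of the circular law, respectively.

\section{Proof of Theorem \ref{thm:main}(i)}

The estimates of this section are proved in the generality needed for the converse.

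\subsection{The local index of the tail}

The function $\phi(s)=1-\Ee e^{-s|X|^2}$ is an increasing concave bijection from $(0,\infty)$ onto $(0,2y_0)$, where $2y_0=\Pp(X\ne0)$. Let $s(y)$ be its inverse, and define
\[
 \beta(y)=\frac{s\phi'(s)}{\phi(s)}\Big|_{s=s(y)}\in(0,1],\qquad
 \chi_n=\Ee\sum_{j=1}^n|Y_{1j}|^4 .
\]
Note that $d\log s/d\log y=1/\beta$.

\begin{lemma}\label{lem:index}
\leavevmode
\begin{enumerate}
\item For $0<\alpha\le2$, we have $X\in\cA_\alpha$ if and only if $\beta(y)\to\alpha/2$ as $y\downarrow0$.
\item Every sequence $y_k\to0$ has a subsequence along which $\beta(uy_k)$ converges, locally uniformly in $u>0$, to a continuous function $\beta_\infty(u)$. If moreover $n_ky_k\to\lambda\in(0,\infty)$, then
\[
 1-\chi_{n_k}\longrightarrow\lambda^2\int_0^\infty u\,\beta_\infty(u)e^{-\lambda u}\,du.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Karamata's Tauberian theorem \cite[Corollary~8.1.7]{BGT}, $X\in\cA_\alpha$ if and only if $\phi$ is regularly varying at zero with index $\alpha/2$. Part (i) follows from the monotone density theorem.

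Since $x^2e^{-x}\le2(1-e^{-x})$, we have $|s^2\phi''|\le2\phi$. Hence $d\beta/d\log s=\beta-\beta^2+s^2\phi''/\phi$ has modulus at most $2$, and $|d\beta^2/d\log y|\le4$. The Arzel\`a--Ascoli theorem gives the subsequence. Finally, writing $D_1^{-4}=\int_0^\infty se^{-sD_1^2}\,ds$ as in \cite{FJT}, we get
\[
 1-\chi_n=n(n-1)\int_0^\infty s\phi'(s)^2(1-\phi(s))^{n-2}\,ds
 =n(n-1)\int_0^{2y_0}y\beta(y)(1-y)^{n-2}\,dy.
\]
Dominated convergence completes the proof.
\end{proof}

Call $y\in(0,y_0)$ \emph{$K$-regular} if $s(y')\le(y'/y)^Ks(y)$ for all $y'\in[y,y_0]$. A sequence of dimensions $n\to\infty$ is \emph{admissible} if, for some fixed $K$, there are $K$-regular points $y_n$ with $ny_n\to\lambda\in(0,\infty)$. We then set $a_n=s(y_n)^{-1/2}$. Taking $y'=y_0$ shows that $a_n\le Cn^{K/2}$.

Given $T\ge1$, call row $i$ \emph{light} if $0<D_i\le Ta_n$ and \emph{heavy} otherwise. Since $\Ee e^{-D_1^2/a_n^2}=(1-y_n)^n\to e^{-\lambda}$, we have
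\begin{equation}\label{eq:heavy1}
 \limsup_n\Pp(\text{row $1$ is heavy})\le1-e^{-\lambda}+e^{-T^2}<1\qquad\text{for large }T.
\end{equation}
If $X\in\cA_\alpha$, then $\inf_{(0,y_0]}\beta>0$, so the full sequence is admissible with $y_n=1/n$. In this case Markov's inequality gives
\begin{equation}\label{eq:heavy2}
 \limsup_n\Pp(\text{row $1$ is heavy})\le\limsup_n2n\,\phi\bigl(s(1/n)/T^2\bigr)=2T^{-\alpha}.
\end{equation}

Until the end of Section~\ref{sec:smallest}, fix an admissible sequence and a value of $T$. Put $k_0=\lceil n^{9/10}\rceil$. The next lemma uses convex concentration as in the distance estimates of \cite{TV,BCC,HL}.

\begin{lemma}[Distance to a subspace]\label{lem:dist}
There are $c,c_1>0$ such that, for large $n$, for $k_0\le k\le c_1n$, and for every subspace $V\subset\C^n$ of codimension at least $k/4$,
\[
 \Pp\bigl(\dist(\mathbf X_1,V)\le a_n(k/n)^{3K}\bigr)\le e^{-c(n/k)^2}.
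\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $V^\perp$, and let $m$ be its rank. We first show that, for all large $b$,
\begin{equation}\label{eq:ball}
 \Pp(\|\Pi\mathbf X_1\|\le b)\le C\exp\bigl(-cm\,\ell_2(b)/b^2\bigr).
\end{equation}
Realize $X_{1j}$ as $\frac12(X'_j+X''_j)+\epsilon_j\delta_j$, where $X'_j,X''_j$ are independent copies of $X$, $\delta_j=\frac12(X'_j-X''_j)$, and the $\epsilon_j$ are independent signs. Condition on everything except the signs with $|\delta_j|\le b$. Then $f=\|\Pi\mathbf X_1\|$ is a convex $b$-Lipschitz function of these signs, and $\Ee f^2\ge b^2S$ with
\[
 S=b^{-2}\sum_j\Pi_{jj}|\delta_j|^2\mathbf 1_{\{|\delta_j|\le b\}}.
\]
Talagrand's inequality \cite[Corollary~4.10]{Led} gives $\Pp(|f-\operatorname{Med}f|\ge bu)\le4e^{-u^2/16}$. Hence $\operatorname{Med}f\ge b(\sqrt S-C)$, and the conditional probability of $\{f\le b\}$ is at most $Ce^{-cS}$ with $c\le1$.

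The summands of $S$ are independent and lie in $[0,1]$, so $\Ee e^{-cS}\le e^{-c\Ee S/2}$. Moreover, $\Ee[|\delta_1|^2;|\delta_1|\le b]\ge c\ell_2(b)$ for large $b$. For finite variance this follows from $\Var X>0$. Otherwise, restrict to $|X_1''|\le b_1$ and $2b_1\le|X_1'|\le b$ for a large fixed $b_1$. This proves \eqref{eq:ball}.

Now put $u=(n/k)^6\le n^{3/5}$. Between $s(y_n)$ and $s(uy_n)\le u^Ks(y_n)$, the function $\phi$ increases by $(u-1)y_n$. So some $s$ in this interval satisfies $s\phi'(s)\ge(u-1)y_n/(K\log u)$. With $b_j=\sqrt{j/s}$,
\[
 s\phi'(s)=\Ee\bigl[s|X|^2e^{-s|X|^2}\bigr]\le\sum_{j\ge1}je^{1-j}\,\frac{\ell_2(b_j)}{b_j^2}.
\]
If $c_1$ is small, there is therefore $b\ge s^{-1/2}\ge a_n(k/n)^{3K}$ with $n\ell_2(b)/b^2\ge\sqrt u=(n/k)^3$. Also $b\ge s(uy_n)^{-1/2}$, which tends to infinity uniformly in $k$. Apply \eqref{eq:ball}, and decrease $c_1$ to absorb $C$.
\end{proof}

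\subsection{Heavy rows and intermediate singular values}

Write $Y=Y_n$, and let $Z$ be $Y$ with its light rows replaced by zero. Suppose that $z$ is not an eigenvalue of $Y$. After permuting rows and multiplying on the right by a unitary matrix, $Y-z$ becomes
\[
 \begin{pmatrix}A&0\\B&N\end{pmatrix}
 =\begin{pmatrix}A&0\\0&I\end{pmatrix}
  \begin{pmatrix}I&0\\B&I\end{pmatrix}
  \begin{pmatrix}I&0\\0&N\end{pmatrix}.
\]
Here the first block row consists of the heavy rows. The square matrix $N=N(z)$ consists of the light rows, projected onto the orthogonal complement of the heavy ones. Interlacing gives $\sigma_j(A)\ge\sigma_j(Z-z)$ and $\sigma_j(N)\ge\sigma_j(Y-z)$. For $0<\eta\le1$ define
\[
 \Gamma_\eta(M)=\sum_j\log_+\frac\eta{\sigma_j(M)}
 =\max_{l\ge0}\log\bigl(\eta^l\|\wedge^lM^{-1}\|\bigr).
\]

\begin{lemma}\label{lem:split}
For $z\in B_R$ that is not an eigenvalue of $Y$,
\[
 \Phi^Y_{\eta^4}(z)-\Phi^Y_0(z)\le\Phi^Z_\eta(z)-\Phi^Z_0(z)+\tfrac1n\Gamma_\eta(N(z))+C_R\eta^2.
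\]
\end{lemma}

\begin{proof}
The second formula for $\Gamma$ shows that $\Gamma_{\eta^3}$ of a product of three matrices is at most the sum of $\Gamma_\eta$ of the factors. The first factor above contributes at most $\Gamma_\eta(Z-z)\le n(\Phi_\eta^Z-\Phi_0^Z)$. The inverse of the second has squared Frobenius norm at most $C_Rn$, so it contributes at most $C_R\eta^2n$. Finally, $\frac12\log(1+\eta^8/\sigma^2)\le\log_+(\eta^3/\sigma)+\eta^2/2$ for every $\sigma>0$.
\end{proof}

\begin{lemma}\label{lem:inter}
There is $c>0$ such that, for large $n$ and every fixed $z$, the following holds with probability at least $1-e^{-n}$. If $z$ is not an eigenvalue of $Y$, then $\sigma_k(N(z))\ge c(k/n)^{3K+1}$ for all $k\ge k_0$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to treat $k\le c_1n$, with $c_1$ small. Let $R_i$ be the rows of $Y-z$, and put $\eta=(k/n)^{3K+1}/(2T)$. Suppose that $\sigma_k(N)\le\eta$. Then there is a $k$-dimensional space $U$ of vectors $u$, supported on the light indices, such that $\sum_iu_iR_i$ is within $\eta\|u\|$ of the span of the heavy rows.

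Scan $i=n,n-1,\dots,1$. Select $i$ if some unit vector $u\in U$, vanishing at the previously selected indices, has $|u_i|^2\ge k/(4n)$. The orthogonal projection onto the vectors of $U$ that vanish at all selected indices has diagonal entries below $k/(4n)$, so its rank is below $k/4$. We thus select light indices $i_1>\dots>i_h$ with $h>3k/4$. For each $l$, the row $R_{i_l}$ is within $2\eta\sqrt{n/k}$ of the span of the rows $R_j$ with $j\notin\{i_1,\dots,i_l\}$. Multiplying by $D_{i_l}\le Ta_n$ gives
\[
 \dist(\mathbf X_{i_l},V_l)\le a_n(k/n)^{3K},\qquad
 V_l=\Span\bigl(e_{i_l},\ R_j:j\notin\{i_1,\dots,i_l\}\bigr).
\]
The space $V_l$ has codimension at least $l-1$.

Fix the selected set, and reveal first the other rows and then $i_h,\dots,i_1$. Lemma~\ref{lem:dist} applies conditionally to at least $k/4$ of these rows. A union bound over sets gives the probability bound $2^ne^{-cn^2/(4k)}$, which is at most $e^{-2n}$ for small $c_1$. Sum over $k$.
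\end{proof}

\subsection{The smallest singular values}\label{sec:smallest}

For $J\subset[n]$, let $V_J(z)$ be the volume spanned by the rows of $Y-z$ indexed by $J$. It is the Euclidean norm of a nonzero vector of polynomials of degree at most $n$, so $\log V_J$ is subharmonic.

\begin{lemma}[Many shifts at once]\label{lem:shifts}
Fix a closed disk $\mathcal B$ and $\kappa\in(0,1]$, and put $L_k=\kappa nk^{-21/20}$. With overwhelming probability, there is no set $I$ of $k$ light rows, $1\le k\le k_0$, such that
\begin{equation}\label{eq:bad}
 \max_{\mathcal B}V_{I^c\cup\{i\}}\le e^{-L_k}\max_{\mathcal B}V_{I^c}\qquad\text{for every }i\in I.
\end{equation}
\end{lemma}

\begin{proof}
Fix $I$, condition on the rows outside $I$, and write $L=L_k\ge cn^{1/20}$. Constants may depend on $\mathcal B$ and $\kappa$.

\smallskip\noindent\emph{A large set of shifts.}
Let $E=\{z\in\mathcal B:V_{I^c}(z)\ge e^{-L/2}\max_{\mathcal B}V_{I^c}\}$. Let $z_*\in\mathcal B$ be a maximum point of $V_{I^c}$, let $\varrho$ be the radius of $\mathcal B$, and put $a=L/(18n)$. By the Bernstein--Walsh inequality, $w=\log(V_{I^c}/V_{I^c}(z_*))$ is at most $an$ on the disk with center $z_*$ and radius $a\varrho$. Its mean over this disk is nonnegative, so $w\ge-9an=-L/2$ on nine tenths of it. At least a quarter of this disk lies in $\mathcal B$. Hence $|E|\ge c(L/n)^2\ge ck^{-3}$.

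\smallskip\noindent\emph{An approximately invariant subspace.}
For $z\in E$, let $\mathcal K(z)$ be the $k$-dimensional kernel of the rows of $Y-z$ outside $I$. The unit vectors of all these kernels form a compact set $\mathcal S$. Choose in $\mathcal S$ a basis $x_1,\dots,x_m$ of $\Span\mathcal S$ with maximal volume, say $x_l\in\mathcal K(z_l)$. Let $G$ be the matrix with these columns. By Cramer's rule, every $x\in\mathcal S$ equals $G\gamma$ with $\|\gamma\|_\infty\le1$.

Let $W$ be spanned by the left singular vectors of $G$ with singular value greater than $e^{-L/4}$. Put $d=\dim W$ and $\Lambda=G\diag(z_l)G^+$, where $G^+$ is the pseudoinverse. Both $W$ and $\Lambda$ depend only on the rows outside $I$. Every $x\in\mathcal S$ is within $\sqrt n\,e^{-L/4}$ of $W$.

Assume \eqref{eq:bad}. For $z\in E$, each row of $Y-z$ in $I$ is within $e^{-L/2}$ of the span of the rows outside $I$. Thus $\|(Y-z)x\|\le\sqrt n\,e^{-L/2}$ for unit vectors $x\in\mathcal K(z)$. It follows that $\|YG-G\diag(z_l)\|\le ne^{-L/2}$, and so
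\begin{equation}\label{eq:inv}
 \|(Y-\Lambda)w\|\le ne^{-L/4}\|w\|,\qquad w\in W.
\end{equation}

\smallskip\noindent\emph{Its dimension.}
Let $Y_W$ be the compression of $Y$ to $W$. Project $\mathcal K(z)$ onto $W$ and use $\|Y\|\le\sqrt n$. This shows that, for large $n$ and all $z\in E$, the operator $Y_W-z$ has $k$ singular values below $e^{-L/5}$. Its squared Frobenius norm is at most $Cn$, so
\[
 |\det(Y_W-z)|\le e^{-kL/5}(1+Cn/d)^{d/2},\qquad z\in E.
\]
For every $\zeta\in\C$, the mean of $\log|z-\zeta|$ over $E$ is at least $\frac12\log(|E|/(\pi e))$. Taking logarithms and averaging over $E$, we obtain
\[
 \frac\kappa5\,k^{-1/20}\le\frac d{2n}\log\frac{Cnk^3}{d}.
\]
Since $\log x\le20x^{1/20}$, this forces $d\ge d_k:=cnk^{-1/4}$. So \eqref{eq:bad} is impossible unless the conditioned rows give $d\ge d_k$, which we now assume.

\smallskip\noindent\emph{The probability.}
For $i\in I$, the space $W_i=\{w\in W:(\Lambda w)_i=0\}$ has dimension at least $d_k-1$. Choosing a maximal minor gives a set $J$ and a basis $(w^j)_{j\in J}$ of $W_i$ with $w^j_l=\mathbf 1_{\{j=l\}}$ for $l\in J$ and $\|w^j\|_\infty\le1$. If row $i$ is light, \eqref{eq:inv} implies
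\[
 \Bigl|X_{ij}+\sum_{l\notin J}X_{il}w^j_l\Bigr|\le Ta_nn^{3/2}e^{-L/4}=o(1),\qquad j\in J.
\]
Fix $q<1$ larger than the largest atom of $X$. Every sufficiently small disk has probability at most $q$ under the law of $X$. Conditioning on $(X_{il})_{l\notin J}$ thus bounds the probability of the last display by $q^{d_k-1}$.

The rows in $I$ are independent, and $d_k\ge cn^{3/4}$. The total probability is therefore at most $\sum_{k\le k_0}n^kq^{k(d_k-1)}\le e^{-cn}$.
\end{proof}

\begin{proposition}\label{prop:N}
For all $R,\eps>0$ and all sufficiently small $\eta>0$, the event $\int_{B_R}\Gamma_\eta(N(z))\le\eps n$ is overwhelming.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inter}, Fubini's theorem and Markov's inequality, with overwhelming probability the conclusion of that lemma fails only on a subset of $B_R$ of area at most $e^{-n/2}$. This subset contributes $o(n)$ to the integral, by $\Gamma_\eta(N)\le n(\Phi_1^Y-\Phi_0^Y)$ and \eqref{eq:basic}. Elsewhere the terms with $k\ge k_0$ sum to at most $Cn\eta^{1/(3K+1)}$.

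For the remaining terms, let $k_1$ be the smaller of $k_0$ and the number of light rows. Put
\[
 u=\Phi_0^Y,\qquad \tilde u=\frac1n\max_I\log V_{I^c},
\]
where $I$ ranges over sets of $k_1$ light rows. The Cauchy--Binet formula gives
\[
 \sum_IV_{I^c}^2\ge|\det(Y-z)|^2\prod_{k\le k_1}\sigma_k(N)^{-2}.
\]
Since $\|N\|\le\sqrt n+R$, it follows that, on $B_R$,
\[
 \sum_{k\le k_1}\log_+\frac1{\sigma_k(N)}\le n(\tilde u-u)+O(k_0\log n).
\]
It suffices to show that $\int_{B_R}(\tilde u-u)\le\eps$ is overwhelming for every $\eps>0$.

Fix $\mathcal B$ and $\kappa$, and let $\varphi_k=\max_I\max_{\mathcal B}\log V_{I^c}$, over sets $I$ of $k$ light rows. Applying Lemma~\ref{lem:shifts} to a maximizing set gives $\varphi_k-\varphi_{k-1}\le L_k$. Summing over $k$, we find that
\begin{equation}\label{eq:sup}
 \max_{\mathcal B}\tilde u\le\max_{\mathcal B}u+21\kappa
\end{equation}
with overwhelming probability.

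Suppose that $\int_{B_R}(\tilde u-u)>\eps$ has probability $e^{-o(n)}$ along a subsequence. A diagonal choice then gives realizations in this event that eventually satisfy \eqref{eq:sup} for each rational disk and each rational $\kappa$. The functions $u,\tilde u$ are subharmonic and at most $\log(1+|z|)$. They satisfy $\overline u(1)\ge0$ and $\tilde u\ge u-o(1)$ locally uniformly.

By \cite[Theorem~4.1.9]{Hor}, a subsequence converges in $L^1_{\mathrm{loc}}$ to subharmonic functions $u_\infty,\tilde u_\infty$, and $\limsup\max_{\mathcal B}u\le\max_{\mathcal B}u_\infty$. By \eqref{eq:sup}, the mean of $\tilde u_\infty$ over each rational disk $\mathcal B$ is at most $\max_{\mathcal B}u_\infty$. Shrinking $\mathcal B$ to a Lebesgue point and using upper semicontinuity gives $\tilde u_\infty\le u_\infty$ almost everywhere. This contradicts $\int_{B_R}(\tilde u_\infty-u_\infty)\ge\eps$.
\end{proof}

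\subsection{Comparison of rows}

For $x\in\C^n$, let $\pi(x)$ be the decreasing rearrangement of $(|x_j|^2)_j$, and put $\mathfrak m(x)=n^{-1/2}|\sum_jx_j|$.

\begin{lemma}\label{lem:compare}
Let $x,x'$ be exchangeable random vectors in the unit ball of $\C^n$, coupled arbitrarily. Let $M,M'$ have i.i.d.\ rows with these respective laws. For $t>0$ and $z\in B_R$,
\[
 |\Ee\Phi_t^M(z)-\Ee\Phi_t^{M'}(z)|\le C_{t,R}\,\Ee\Bigl[\|\pi(x)-\pi(x')\|_2+\bigl|\|x\|^2-\|x'\|^2\bigr|+\mathfrak m(x)+\mathfrak m(x')+n^{-1/2}\Bigr].
\]
Moreover, $\sup_{B_R}|\Phi_t^M-\Ee\Phi_t^M|\le\eps$ is overwhelming for each $\eps>0$.
\end{lemma}

\begin{proof}
As a function of the $i$-th row $x$, the quantity $n\Phi_t$ is a constant plus
\[
 \tfrac12\log\bigl(t^2+(x-ze_i)\mathsf A(x-ze_i)^*\bigr),
\]
where $0\le\mathsf A\le I$ depends only on the other rows. The bounded differences inequality and \eqref{eq:lip} give the last assertion. We next claim that
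\begin{equation}\label{eq:quad}
 \Ee\Bigl|(x-ze_i)\mathsf A(x-ze_i)^*-|z|^2\mathsf A_{ii}-\sum_j|x_j|^2\mathsf A_{jj}\Bigr|\le C_R\bigl(\Ee\mathfrak m(x)+n^{-1/2}\bigr).
\end{equation}
Centering moves $x$ by $\mathfrak m(x)$, so we may assume that $\sum_jx_j=0$. Then $\Ee|x\mathsf Ae_i|^2\le1/(n-1)$.

A moment $\Ee[x_a\bar x_b\bar x_cx_d]$ with $\nu$ distinct indices is $O(n^{-\nu})$. Indeed, by exchangeability and inclusion--exclusion it equals $O(n^{-\nu})$ times an expected combination of products of power sums. Power sums of degree one vanish, and the others are bounded by one. For $a\ne b$ and $c\ne d$, the coefficients $|\mathsf A_{ab}\mathsf A_{cd}|$ with $\nu$ distinct indices sum to $O(n^{\nu-1})$. So the off-diagonal part of $x\mathsf Ax^*$ has second moment $O(1/n)$, which proves \eqref{eq:quad}.

Now place $\pi(x)$ and $\pi(x')$ using the same uniform permutation. Given the two sequences, the difference of the diagonal sums in \eqref{eq:quad} has mean of modulus at most $|\|x\|^2-\|x'\|^2|$ and variance at most $2\|\pi(x)-\pi(x')\|_2^2$. Replacing the rows one at a time proves the lemma.
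\end{proof}

If $x$ is a row of $Y_n$, then for every $b>0$
\[
 \mathfrak m(x)\le b\sqrt n/D_1+\bigl(n^{-1}\#\{j:|X_{1j}|>b\}\bigr)^{1/2}.
\]
By the law of large numbers,
\begin{equation}\label{eq:mean}
 \Ee\mathfrak m(x)\to0\qquad\text{if }\Ee|X|^2=\infty.
\end{equation}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}(i)]
For $\alpha<2$, the sequence $\pi(x)$ converges in law to $(\gamma_k^{-2/\alpha}/\sum_j\gamma_j^{-2/\alpha})_k$, where the $\gamma_k$ are the arrival times of a unit Poisson process \cite{LWZ}. The convergence holds in $\ell^2$, since $\sum_{k>m}\pi_k^2\le1/m$. Lemma~\ref{lem:compare} and \eqref{eq:mean} therefore compare $Y_n$ with the Pareto model.

For $\alpha=2$, Lemma~\ref{lem:index} gives $\chi_n\to0$. Centering all rows is a rank-one change of Frobenius norm at most $\sqrt n$, which is negligible by \eqref{eq:lip}. The centered rows have norm tending to $\varsigma$ and largest entry tending to zero, in probability. Lemma~\ref{lem:compare} compares them with $\varsigma$ times the Gaussian model.

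In both cases the quoted results of \cite{HL} give functions $\Psi_t$, decreasing to $U_{\mu_X}$ almost everywhere as $t\downarrow0$, such that $\sup_{B_R}|\Phi_t^Y-\Psi_t|\le\eps$ is overwhelming for all $t,R,\eps>0$.

By \eqref{eq:heavy2}, we can choose $T$ so that at most $\eps n$ rows are heavy, with overwhelming probability. Hadamard's inequality then gives
\[
 \Phi_\eta^Z(z)\le\tfrac12\log(|z|^2+\eta^2)+\eps\log\frac{2+|z|}{|z|}.
\]
Since $\overline{\Phi_0^Z}(r)\ge\log r$, we get $\int_{B_R}(\Phi_\eta^Z-\Phi_0^Z)\le C_R(\eps+\eta)$. Lemma~\ref{lem:split} and Proposition~\ref{prop:N}, with $\eta$ small, show that $\|\Phi_0^Y-U_{\mu_X}\|_{L^1(B_R)}\le C_R\eps$ is overwhelming. The upper bound follows from $2\pi\mu_Y=\Delta\Phi_0^Y$ and $\int|w|^2\,d\mu_Y\le1$.

For the lower bound, let $\alpha<2$ and fix $\eta\in(0,1)$. With probability bounded away from zero, a row has an entry of squared modulus at least $1-\eta^2$ among its first $\eta^2n$ coordinates. So all rows have this property with probability at least $e^{-Cn}$. On that event, $Y$ is a matrix of rank at most $\eta^2n$ and Frobenius norm at most $\sqrt n$, plus a matrix of Frobenius norm at most $\eta\sqrt n$. Hence $\int|w|\,d\mu_Y\le\|Y\|_{S_1}/n\le2\eta$. Since $\SN$ has no atom at zero, the claim follows for small $\eta$.
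\end{proof}

\section{Proof of the edge expansion and of the converse}

\subsection{Cavity equations for finitely many weights}

Let $\pi=(\pi_1,\dots,\pi_d)$ be a random vector with nonnegative entries and $\sum_k\pi_k\le1$. Let $M_n=M_n(\pi)$ have i.i.d.\ rows, each with the entries $\sqrt{\pi_k}$ in $d$ uniformly chosen distinct positions and zeros elsewhere. The following identities are the analogues for this model of those in \cite[Section~4]{HL}.

\begin{lemma}\label{lem:cavity}
For $t>0$ and $|z|=r>0$ there are independent variables $P,Q\ge t$, with all moments finite, such that
\[
 H=\frac Q{r^2+PQ},\qquad\widehat H=\frac P{r^2+PQ},\qquad D=\frac{PQ}{r^2+PQ}
\]
satisfy $\Ee H=\Ee\widehat H$ and $r\partial_r\Ee\Phi_t^{M_n}(z)\to1-\Ee D$. We have $Q=t+\sum_k\pi_kH_k$, where the $H_k$ are i.i.d.\ copies of $H$, and $P,\pi,(H_k)$ are independent. With $Q^{(k)}=Q-\pi_kH_k$, the cumulants of $P$ are
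\begin{equation}\label{eq:cum}
 \kappa_j(P)=\Ee\sum_k\pi_k^j\Bigl(\frac P{r^2+PQ^{(k)}}\Bigr)^j,\qquad j\ge2.
\end{equation}
\end{lemma}

\begin{proof}
The weighted digraph of $M_n$ converges locally to the following tree. Every vertex has $d$ outgoing edges, weighted by its own copy of $\pi$. It also has a Poisson$(d)$ number of incoming edges from its children. A child that points to its parent uses a uniformly chosen one of its $d$ outgoing edges to do so.

The bipartized operator is essentially self-adjoint by \cite[Lemma~3.2]{HL}, since the tree is locally finite and the squared outgoing weights sum to at most one. By \cite[Theorem~2.7]{BCC}, the $2\times2$ diagonal block at a vertex of the resolvent of
$\left(\begin{smallmatrix}0&M_n-z\\(M_n-z)^*&0\end{smallmatrix}\right)$
at $it$ converges in law to the root block. By the tree recursion \cite[Lemma~2.5]{BCC}, the root block is
\[
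 -\begin{pmatrix}iQ&z\\\bar z&iP\end{pmatrix}^{-1}
 =\frac1{r^2+PQ}\begin{pmatrix}iP&-z\\-\bar z&iQ\end{pmatrix}.
\]
Here $Q-t$ sums, over outgoing edges, the squared weight times the value of $H$ in the subtree. Likewise $P-t$ sums, over incoming edges, the squared weight times the value of $\widehat H$ in the subtree. The two sums involve disjoint independent subtrees.

A subtree reached by an outgoing edge is a copy of the whole tree. A subtree reached by an incoming edge is a copy with one outgoing edge of its root removed. This gives the formula for $Q$, and shows that $P-t$ is compound Poisson with jumps bounded by $1/t$ and cumulants \eqref{eq:cum}.

The two diagonal $n\times n$ blocks of the finite resolvent have equal traces, so $\Ee H=\Ee\widehat H$. Finally, $r\partial_r\Phi_t^{M_n}$ is the real part of $-z$ times the normalized trace of the lower left block. Its expectation converges to $\Ee[r^2/(r^2+PQ)]=1-\Ee D$.
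\end{proof}

\begin{proposition}\label{prop:cavity}
\leavevmode
\begin{enumerate}
\item If $\theta=\Ee\sum_k\pi_k<r^2$, then $\limsup_n\Ee\Phi_t^{M_n}(z)\le\log r+t/(r-\sqrt\theta)$.
\item Suppose that $\sum_k\pi_k=1$ and $\chi=\Ee\sum_k\pi_k^2\le\chi_*<1$. As $\eps=1-r^2\downarrow0$,
\[
 1-\Ee D=r^2+\Bigl(\frac\chi{1-\chi}\Bigr)^2\eps^3+o(\eps^3).
\]
For fixed $\chi_*$, the error is uniform in $0<t\le\eps^4$, in $d$, and in the law of $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $q=\Ee Q$. In case (i), $q=t+\theta\Ee H$ and $\Ee\widehat H=\Ee H\le q/r^2$. Hence $q\le tr^2/(r^2-\theta)$, and
\[
 \Ee D\le\Ee\sqrt{Q\widehat H}\le q/r\le tr/(r^2-\theta).
\]
Integrate the radial derivative from $r$ to a large radius, and use the upper bound in \eqref{eq:basic} there. This proves (i).

In case (ii), all constants depend only on $\chi_*$, and $\eps$ is small. Set
\[
 A=Q/q,\qquad x=qP/r^2,\qquad v=\Var A.
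\]
Then $A$ and $x$ are independent, $\Ee A=1$, $D=xA/(1+xA)$, and $r^2H/q=A-AD$. The first two moments of the recursion for $Q$ give
\begin{equation}\label{eq:two}
 \Ee[AD]=\eps+r^2t/q,\qquad v=\chi r^{-4}\Var(A-AD).
\end{equation}

\smallskip\noindent\emph{A priori bounds.}
Expand the $j$-th power of $A=t/q+\sum_k\pi_kH_k/q$ for $j\ge2$, and use $H/q\le A/r^2$. The terms with a single repeated index contribute at most $\chi r^{-2j}\Ee A^j$. All other terms involve only lower moments. By induction, $\Ee A^6\le C$.

Given $P$, the variable $\widehat H$ is decreasing in $Q$. Chebyshev's association inequality gives
\[
 \eps q\le\Ee[QD]=\Ee[Q^2\widehat H]\le\Ee Q^2\,\Ee\widehat H\le Cq^3.
\]
Thus $q\ge c\sqrt\eps$. Since $t\le\eps^4$, \eqref{eq:two} yields
\begin{equation}\label{eq:AD}
 \Ee[AD]=\eps+o(\eps^3).
\end{equation}

With $A^{(k)}=Q^{(k)}/q\in[0,A]$, formula \eqref{eq:cum} reads
\begin{equation}\label{eq:cumx}
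 \kappa_j(x)=r^{-2j}\,\Ee\sum_k\pi_k^j\Bigl(\frac x{1+xA^{(k)}}\Bigr)^j\le\chi r^{-2j}\,\Ee x^j.
\end{equation}
Taking $j=2$ and then $j=3$ gives $\|x\|_3\le C\Ee x$. By the Paley--Zygmund inequality and independence, the event $\{A\ge\frac12,\ x\ge\frac12\Ee x\}$ has probability at least $c$. So $\Ee[AD]\ge c\min(\Ee x,1)$, and \eqref{eq:AD} implies $\|x\|_3\le C\eps$.

Since $AD\le xA^2$, \eqref{eq:two} now gives $\sqrt v\le\sqrt\chi\,r^{-2}(\sqrt v+C\eps)$. Hence $v\le C\eps^2$, and $A\to1$ in $L^4$ by interpolation.

\smallskip\noindent\emph{The leading terms.}
We have $AD-x=x(A^2-1)-xA^2D$ and $D^2\le xA$. Therefore $\|AD-x\|_2=o(\eps)$, and in particular $\Ee x=\eps+o(\eps)$. By \eqref{eq:cumx} with $j=2$, $\Var x=\chi\Ee x^2+O(\eps^3)$. Thus
\[
 \Var x=\frac\chi{1-\chi}\,\eps^2+o(\eps^2).
\]
By \eqref{eq:two} and independence, $v=\chi(v+\Var x)+o(\eps^2)$. Thus
\[
 v=\Bigl(\frac\chi{1-\chi}\Bigr)^2\eps^2+o(\eps^2).
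\]
Using independence once more,
\[
 \Ee[AD]-\Ee D=\Ee\Bigl[(A-1)\Bigl(D-\frac x{1+x}\Bigr)\Bigr]
 =\Ee\frac{x(A-1)^2}{(1+x)(1+xA)}.
\]
The last expression differs from $v\,\Ee x$ by at most
\[
 \Ee x^2\,\Ee[(A-1)^2(1+A)]\le C\eps^2\sqrt v\,\|A^2-1\|_2=o(\eps^3).
\]
Together with \eqref{eq:AD}, this proves (ii).
\end{proof}

\subsection{Reading the fourth moment from the spectrum}

\begin{proposition}\label{prop:read}
Assume that $\Ee|X|^2=\infty$ and $\Ee\mu_{Y_n}\Rightarrow\mu$. If $\chi_n\to\chi$ along an admissible sequence, then $\chi<1$ and, as $r\uparrow1$,
\[
 \mu(B_r)=r^2+\Bigl(\frac\chi{1-\chi}\Bigr)^2(1-r^2)^3+o\bigl((1-r^2)^3\bigr).
\]
\end{proposition}

\begin{proof}
We pass freely to subsequences. Since $y_n$ is $K$-regular,
\begin{equation}\label{eq:reg}
 \int_1^2\frac{du}{u\,\beta(uy_n)}\le K\log2.
\end{equation}
So $\beta_\infty\not\equiv0$ in Lemma~\ref{lem:index}, and $\chi<1$. By \eqref{eq:heavy1}, choose $T$ so that the probability of a heavy row converges to some $\theta<1$.

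Given a row of $Y$ or of $Z$, keep its $m$ largest squared moduli and divide the remaining squared mass equally among $m$ further entries. This preserves the total mass. It changes the ranked weights by at most $2/\sqrt m$ in $\ell^2$, and the sum of their squares by at most $1/m$. We may assume that these $2m$ weights converge in law for every $m$. By Lemma~\ref{lem:compare} and \eqref{eq:mean}, $\Ee\Phi_t^Y$ and $\Ee\Phi_t^Z$ are then within $C_{t,R}m^{-1/2}+o(1)$ of the expected potentials of two models $M_n(\pi)$. Below we let $n\to\infty$ and then $m\to\infty$.

Fix $r_0\in(\sqrt\theta,1)$, and let $\Omega=\{r_0\le|z|\le1\}$. Proposition~\ref{prop:cavity}(i) and $\overline{\Phi_0^Z}(r)\ge\log r$ give
\[
 \limsup_n\Ee\int_\Omega(\Phi_\eta^Z-\Phi_0^Z)\le C\eta.
\]
By Lemma~\ref{lem:split}, Proposition~\ref{prop:N} and the deterministic bounds \eqref{eq:basic},
\begin{equation}\label{eq:herm}
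 \lim_{t\downarrow0}\limsup_n\Ee\int_\Omega(\Phi_t^Y-\Phi_0^Y)=0.
\end{equation}

By \eqref{eq:lip}, we may assume that $\Ee\overline{\Phi_t^Y}(r)$ converges locally uniformly to a function $\psi_t(r)$ for each $t\in\{1,\frac12,\frac13,\dots\}$. Also $\Ee\overline{\Phi_0^Y}(r)\to\overline{U_\mu}(r)=\int\log\max(r,|w|)\,d\mu$. Thus \eqref{eq:herm} shows that $\psi_t\downarrow\overline{U_\mu}$ almost everywhere on $[r_0,1]$.

By Proposition~\ref{prop:cavity}(ii), there is a nondecreasing function $\omega$ with $\omega(0+)=0$ and the following property. For $r_1<r_2<1$ close to one and $t\le(1-r_2^2)^4$,
\[
 \Bigl|\psi_t(r_2)-\psi_t(r_1)-\int_{r_1}^{r_2}\Bigl(r^2+\frac{\chi^2(1-r^2)^3}{(1-\chi)^2}\Bigr)\frac{dr}r\Bigr|
 \le\omega(1-r_1^2)\int_{r_1}^{r_2}(1-r^2)^3\,\frac{dr}r.
\]
Let $t\downarrow0$. The same inequality holds for $\overline{U_\mu}$, first for almost all $r_1,r_2$ and then for all by continuity. The right derivative of $\overline{U_\mu}$ at $r$ is $\mu(B_r)/r$. Dividing by $r_2-r_1$ and letting $r_2\downarrow r_1$ proves the claim.
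\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Take $X\in\cA_\alpha$. The full sequence is admissible, and $\chi_n\to1-\alpha/2$ by Lemma~\ref{lem:index}. Apply Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:read}.
\end{proof}

\subsection{Recovering regular variation}

\begin{lemma}\label{lem:peaks}
Suppose that $\Ee\mu_{Y_n}\Rightarrow\mu$. If $\mu(\{0\})=0$, or if $\Pp(|X|>x)$ is not $x^{-o(1)}$, then for some $K$ there are $K$-regular points arbitrarily close to zero.
\end{lemma}

\begin{proof}
In the second case there is $\delta>0$ such that $\Pp(|X|>x)\le x^{-\delta}$ for arbitrarily large $x$. For these $x$ we have $\phi(x^{-2-\delta})\le2x^{-\delta}$. So $s(y)y^{-K}$ is unbounded near zero if $K>1+2/\delta$. Its maximum points on $[y_1,y_0]$ tend to zero with $y_1$, and they are $K$-regular.

In the first case we show that $\inf_{(0,y_0]}\beta>0$, which makes every point $K$-regular for a suitable $K$. Otherwise $\beta(y)\to0$ along a sequence $y\to0$. Put $n=\lfloor1/y\rfloor$ and $\xi=s(y)|X|^2$. Then $n\Ee[\xi e^{-\xi}]\to0$ and $n\Ee[1-e^{-\xi}]\to1$. Consequently
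\[
 n\Ee[\xi;\xi\le1]\to0,\qquad n\Pp(\xi>1)\to1.
\]
So each row of $Y_n$, independently and with probability at least $e^{-1}-o(1)$, is within $o(1)$ of a unimodular multiple of a coordinate vector. The index of this vector is uniform.

With probability tending to one there are $\lfloor n/3\rfloor$ such rows, and they use at most $0.29n$ distinct indices, since $1-e^{-1/3}<0.29$. Then $Y_n$ is within $o(\sqrt n)$, in Frobenius norm, of a matrix of rank at most $0.96n$. All but its $0.97n$ largest singular values are therefore $o(1)$.

By Weyl's inequality and $\prod_j\max(1,\sigma_j)\le e^{n/2}$, the product of the $\lceil0.98n\rceil$ largest eigenvalue moduli is at most $e^{n/2}\,o(1)^{n/200}$. So the smallest of these moduli tends to zero. This gives $\mu(\{0\})\ge0.02$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $\Ee|X|^2<\infty$, then $X\in\cA_2$. Assume that $\Ee|X|^2=\infty$ and that the second alternative of the theorem fails. Take $K$ from Lemma~\ref{lem:peaks}. Every $K$-regular point is also $2K$-regular.

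Let $y_k\to0$ be any sequence of $2K$-regular points along which $\beta(uy_k)\to\beta_\infty(u)$. For every $\lambda>0$, the dimensions $n_k=\lfloor\lambda/y_k\rfloor$ form an admissible sequence. By Proposition~\ref{prop:read}, the limit of $\chi_{n_k}$ is determined by $\mu$ alone. Call it $1-\beta_0$. Lemma~\ref{lem:index}(ii) gives
\[
 \int_0^\infty u\,\beta_\infty(u)e^{-\lambda u}\,du=\frac{\beta_0}{\lambda^2}\qquad\text{for every }\lambda>0.
\]
By uniqueness of the Laplace transform, $\beta_\infty\equiv\beta_0$. Hence $\beta(uy)\to\beta_0$, locally uniformly in $u$, as $y\to0$ through $2K$-regular points. Applying \eqref{eq:reg} along $K$-regular points shows that $\beta_0\ge1/K$.

It follows that, for every sufficiently small $2K$-regular point $y$, we have $\beta>1/(2K)$ on $[y/2,y]$. The function $y'\mapsto s(y')(y')^{-2K}$ is decreasing on this interval, so all its points are $2K$-regular. By iteration, all sufficiently small points are $2K$-regular. Therefore $\beta(y)\to\beta_0\in(0,1]$ as $y\downarrow0$, and $X\in\cA_{2\beta_0}$ by Lemma~\ref{lem:index}(i).
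\end{proof}

\end{document}
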